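\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{theoremagain}{Theorem 1}
\newtheorem*{corollaryagain}{Corollary 1}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{A Short Proof of the Blessing of Dimensionality\\ for Kronecker Covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the high-dimensional convergence rate that McCormack and Hoff \cite{MH} obtained for the partial trace estimator of a Kronecker covariance. Their theorem shows that a single Gaussian array of order three or more can suffice for consistent estimation. The estimator is a ratio, and our proof rests on a deterministic inequality that removes its random denominator. What remains is one Wishart variance calculation. The result is a finite-sample bound that yields the same rate without either of the two growth conditions in the original theorem. A bound on the risk, which also covers arrays of growing order, follows as a corollary.

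\smallskip
\noindent\textit{Keywords:} effective rank; high-dimensional; Kronecker product; partial trace; tensor; Wishart distribution.
\end{abstract}

\section{Introduction}

A random tensor of order $k$ is an array of random variables $Y_{i_1\ldots i_k}$ whose $j$th index, or mode, takes $p_j$ values. Such an array has $p \coloneqq p_1\cdots p_k$ entries, and in applications $p$ is often far larger than the number of replicates. The Kronecker model makes covariance estimation feasible in this situation by assigning one positive definite $p_j\times p_j$ matrix $\Sigma_j$ to each mode and requiring that
\begin{align*}
\Cov(Y_{i_1\ldots i_k},Y_{i_1'\ldots i_k'}) = \prod_{j=1}^k[\Sigma_j]_{i_ji_j'}.
\end{align*}
Viewed as a vector of length $p$, the tensor then has covariance matrix $\Sigma = \Sigma_1\otimes\cdots\otimes\Sigma_k$. We observe independent tensors $Y^{(1)},\ldots,Y^{(n)}\sim N_p(0,\Sigma)$ and estimate $\Sigma$ from
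\begin{align*}
S \coloneqq \frac1n\sum_{l=1}^n Y^{(l)}(Y^{(l)})^\top, \qquad nS\sim \text{Wishart}_p(\Sigma,n).
\end{align*}

The partial trace estimator pools the entries of $S$ to form one covariance matrix for each mode, and then takes a rescaled Kronecker product of these matrices. It is used for random surfaces in \cite{APT}, and it is studied for general $k$ by Linton and Tang \cite{LT}. Efron \cite{Efron} computes the second moments of a pooled covariance matrix when $k=2$, and a dimension-free error bound for $k=2$ is stated in \cite[Ex 1.1]{PR}. Finite-sample guarantees for the maximum likelihood estimator, which are considerably harder to prove, can be found in \cite{FORW,HC}. The closest work to ours is that of McCormack and Hoff. Their central result \cite[Thm 4]{MH} gives a convergence rate for the partial trace estimator that improves as the modes of a higher-order tensor grow together. Theirs is the only proof of this result that we know of, and our purpose is to provide a simpler one.

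Section \ref{Sec:Estimator} defines the estimator and the quantities that govern its error. In Section \ref{Sec:LargeP} we state the error bound, compare its proof with the one in \cite{MH}, and record a bound on the risk. Non-Gaussian data are discussed in the last section. The proofs are in Appendix \ref{App:Proofs}.

\section{The Partial Trace Estimator}
\label{Sec:Estimator}

To single out mode $j$, write an index of the tensor as a pair $au$, where $a$ is the index of mode $j$ and $u$ collects the other $k-1$ indices. The $j$th partial trace of $S$ and the partial trace estimator are
\begin{align*}
[\tr_j(S)]_{ab} \coloneqq \sum_u S_{au,bu}, \qquad\qquad P(S) \coloneqq \frac{\tr_1(S)\otimes\cdots\otimes\tr_k(S)}{\tr(S)^{k-1}}.
\end{align*}
The estimator is defined with probability one, since $\tr(S)>0$ almost surely. Throughout, $\Vert\cdot\Vert$ is the Frobenius norm, which satisfies $\Vert A\otimes B\Vert=\Vert A\Vert\,\Vert B\Vert$, and the error of the estimator is measured by
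\begin{align*}
L(S) \coloneqq \frac{\Vert P(S)-\Sigma\Vert}{\Vert\Sigma\Vert}.
\end{align*}

Our bounds depend on $\Sigma$ only through the effective ranks
\begin{align*}
r_j \coloneqq \frac{\tr(\Sigma_j)^2}{\Vert\Sigma_j\Vert^2}, \qquad r \coloneqq \prod_{j=1}^k r_j = \frac{\tr(\Sigma)^2}{\Vert\Sigma\Vert^2}.
\end{align*}
Each $r_j$ is at least one, because $\Vert A\Vert\le\tr(A)$ for every positive semidefinite $A$. We set
\begin{align*}
\epsilon_j \coloneqq \frac{r_j}{\sqrt{nr}}, \qquad \epsilon \coloneqq \max_{j}\epsilon_j.
\end{align*}
In \cite{MH} these quantities are expressed through angles. If $\lambda_j$ and $\lambda$ are the vectors of eigenvalues of $\Sigma_j$ and $\Sigma$, and $1_q$ is the vector of $q$ ones, then $r_j=p_j\cos^2(\angle\lambda_j,1_{p_j})$ and $r=p\cos^2(\angle\lambda,1_p)$. Hence
\begin{align}
\label{eqn:Angles}
\epsilon = \frac{\max_j p_j\cos^2(\angle\lambda_j,1_{p_j})}{\sqrt{n}\sqrt{p}\,\cos(\angle\lambda,1_p)},
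\end{align}
which is exactly the rate in \cite[Thm 4]{MH}.

\section{Large-$p$ Asymptotics from a Finite-Sample Bound}
\label{Sec:LargeP}

The following theorem places no restriction on the sample size, the dimensions or the eigenvalues:

\begin{theorem}
\label{thm:Main}
Let $nS\sim\text{Wishart}_p(\otimes_{j=1}^k\Sigma_j,n)$. For every $c>0$,
\begin{align*}
\Pr\big(L(S)>(1+c)^k\epsilon\big)\le\frac{8k}{c^2}.
\end{align*}
In particular, if $k$ is fixed, then $L(S)=O_P(\epsilon)$ along any sequence of sample sizes $n$, dimensions $p_j$ and factors $\Sigma_j$.
\end{theorem}

By \eqref{eqn:Angles}, Theorem 4 of \cite{MH} is the last assertion under the two additional conditions
\begin{align}
\label{eqn:Conditions}
\epsilon=O(1), \qquad nr\rightarrow\infty.
\end{align}
Both conditions hold automatically when $\epsilon\rightarrow0$, so dropping them does not enlarge the regime of consistency. It does remove the asymptotic arguments in which they were used. To recover the blessing of dimensionality, suppose that every $p_j$ is of order $m$ and that $\cos(\angle\lambda,1_p)$ is bounded away from zero. Then every $r_j$ is of order $m$, and $L(S)=O_P(n^{-1/2}m^{1-k/2})$. For $k\ge3$ the error tends to zero as $m\rightarrow\infty$, even when $n=1$.

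From \cite{MH} we keep the plan of combining second moments of partial traces with the multiplicativity of the Frobenius norm. In that proof the factors are diagonalized and the data are whitened, using equivariance and cyclic permutation lemmas for partial traces. The partial traces and the full trace are then analyzed in separate calculations. The random factor $\tr(S)^{-(k-1)}$ is split off and expanded about its limit, which uses the second condition in \eqref{eqn:Conditions}. The remaining product is handled by an induction that uses the first.

The main change here is that the denominator is not split off. One copy of $\tr(S)$ is given to each of the last $k-1$ partial traces, turning it into a positive semidefinite matrix of trace one. Such a matrix has norm at most one, however small $\tr(S)$ may be. As a result, the error is bounded for every $S$ by a polynomial in the errors of the \emph{linear} statistics $\tr_j(S)$ and $\tr(S)$. The analogous device for a weighted average is familiar from self-normalized importance sampling \cite{APSS}. The mean squared errors of all $k+1$ linear statistics come from a single identity, proved in the original coordinates by the calculation that Efron uses for matrices \cite[Thm 2]{Efron}. Finally, no growth condition is needed to control the polynomial, because at most one of the $\epsilon_j$ can exceed one.

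With the denominator gone, it is also possible to take expectations:

\begin{corollary}
\label{cor:Risk}
In the setting of Theorem \ref{thm:Main},
\begin{align*}
\big(E[L(S)^2]\big)^{1/2}\le\prod_{j=1}^k(1+6k\epsilon_j)-1\le(1+6k)^k\epsilon.
\end{align*}
\end{corollary}

The first inequality remains useful when the order of the tensor grows. If $n=1$ and every $r_j$ equals a fixed $\rho>1$, then the product is at most $\exp(6k^2\rho^{1-k/2})$, and so $E[L(S)^2]=O(k^4\rho^{-k})$. This proves the exponential decay in $k$ that is observed in the simulations of \cite[Sec 8.2]{MH}.

\section{Conclusion}

We have derived the convergence rate of the partial trace estimator from one deterministic inequality and one variance identity. We close with an extension to elliptical distributions, a possibility raised in \cite[Sec 7]{MH}.

Let $Y^{(l)}=\xi_l\Sigma^{1/2}\theta_l$, where the $\theta_l$ are uniform on the sphere of radius $\sqrt p$, the $\xi_l>0$ are identically distributed with $E(\xi_l^2)=1$ and $E(\xi_l^4)=O(1)$, and all of these variables are independent. The vector $\theta_l$ has the same second moments as a standard normal vector and $p/(p+2)$ times its fourth moments. A quadratic form in $\theta_l$ therefore has the same mean as in the Gaussian case, and no larger a variance. Define
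\begin{align*}
s \coloneqq \frac1n\sum_l\xi_l^2, \qquad n' \coloneqq \frac{(\sum_l\xi_l^2)^2}{\sum_l\xi_l^4}\ge1.
\end{align*}
Conditionally on the $\xi_l$, the proof of Theorem \ref{thm:Main} applies to $S/s$ with $n'$ in place of $n$, as it uses only the upper bound in \eqref{eqn:Moment} below. For fixed $k$ this gives $L(S/s)=O_P(\epsilon\sqrt{n/n'})$. Since $P(S)=sP(S/s)$, the error $L(S)$ differs from $|s-1|$ by at most $sL(S/s)$. Moreover, $s^2n/n'=n^{-1}\sum_l\xi_l^4=O_P(1)$. It follows that
\begin{align*}
L(S)=|s-1|+O_P(\epsilon)=O_P(n^{-1/2}+\epsilon).
\end{align*}
The term $|s-1|$ does not shrink with the dimension. In particular, consistency from a single tensor fails when $\xi_1$ has a fixed, non-degenerate distribution.

\newpage
\appendix
\section{Proofs}
\label{App:Proofs}

The only distributional facts needed for Theorem \ref{thm:Main} are the first two moments of a Wishart matrix \cite[Eq 4.6]{Efron}:
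\begin{align}
\label{eqn:Wishart}
E(S)=\Sigma, \qquad n\Cov(S_{xy},S_{zw})=\Sigma_{xz}\Sigma_{yw}+\Sigma_{xw}\Sigma_{yz}.
\end{align}

\begin{theoremagain}
Let $nS\sim\text{Wishart}_p(\otimes_{j=1}^k\Sigma_j,n)$. For every $c>0$,
\begin{align*}
\Pr\big(L(S)>(1+c)^k\epsilon\big)\le\frac{8k}{c^2}.
\end{align*}
In particular, if $k$ is fixed, then $L(S)=O_P(\epsilon)$ along any sequence of sample sizes $n$, dimensions $p_j$ and factors $\Sigma_j$.
\end{theoremagain}

\begin{proof}
Rescaling the factors $\Sigma_j$, and $S$ along with them, changes neither $L(S)$ nor the $r_j$. We may therefore assume that $\tr(\Sigma_j)=1$, so that $\Vert\Sigma_j\Vert^2=1/r_j$. With $t=\tr(S)$, $T_j=\tr_j(S)$ and $U_j=T_j/t$, we have
\begin{align*}
P(S)=T_1\otimes U_2\otimes\cdots\otimes U_k.
\end{align*}
The matrix $T_j$ is a sum of principal submatrices of $S$ and has trace $t$. Thus $U_j$ is positive semidefinite with trace one, and
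\begin{align*}
\Vert T_j-U_j\Vert=|t-1|\,\Vert U_j\Vert\le|t-1|.
\end{align*}
Consequently, the $j$th factor of $P(S)$ equals $\Sigma_j+D_j$, where
\begin{align*}
\Vert D_j\Vert\le\delta_j\Vert\Sigma_j\Vert, \qquad \delta_j \coloneqq \sqrt{r_j}\,\big(\Vert T_j-\Sigma_j\Vert+|t-1|\big).
\end{align*}
Multiplying out $\otimes_j(\Sigma_j+D_j)-\otimes_j\Sigma_j$ leaves one term for each non-empty set $J\subseteq\{1,\ldots,k\}$, and the triangle inequality gives
\begin{align}
\label{eqn:Deterministic}
L(S)\le\sum_{J\ne\emptyset}\,\prod_{j\in J}\delta_j.
\end{align}

Next, suppose that $\Sigma_{au,bv}=A_{ab}B_{uv}$ for positive definite matrices $A$ and $B$ of trace one, and let $T_{ab}=\sum_uS_{au,bu}$. By \eqref{eqn:Wishart}, $E(T)=A$ and
\begin{align}
\nonumber
nE\Vert T-A\Vert^2&=\sum_{a,b,u,v}n\Cov(S_{au,bu},S_{av,bv})=\sum_{a,b,u,v}(A_{aa}A_{bb}+A_{ab}^2)B_{uv}^2\\
\label{eqn:Moment}
&=(1+\Vert A\Vert^2)\Vert B\Vert^2\le2\Vert B\Vert^2.
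\end{align}
Taking $A=\Sigma_j$ and $B=\otimes_{i\ne j}\Sigma_i$ gives $T=T_j$ and $\Vert B\Vert^2=r_j/r$. Taking the $1\times1$ matrix $A=1$ and $B=\Sigma$ gives $T=t$ and $\Vert B\Vert^2=1/r\le r_j/r$. So $E\Vert T_j-\Sigma_j\Vert^2$ and $E(t-1)^2$ are both at most $2r_j/(nr)$, and hence $E(\delta_j^2)\le8\epsilon_j^2$.

By Markov's inequality, $\delta_j\le c\epsilon_j$ for all $j$ with probability at least $1-8k/c^2$. For $i\ne j$ we have $\epsilon_i\epsilon_j=r_ir_j/(nr)\le1$, so at most one $\epsilon_j$ exceeds one. It follows that $\prod_{j\in J}\epsilon_j\le\epsilon$ for every non-empty $J$. On the event above, \eqref{eqn:Deterministic} therefore gives $L(S)\le\sum_Jc^{|J|}\epsilon\le(1+c)^k\epsilon$. The $O_P$ statement follows by taking $c$ large.
\end{proof}

For the corollary, write $|X|_q=(E|X|^q)^{1/q}$. We use Gaussian hypercontractivity in the following form \cite[Ch 5]{Janson}: if $f$ is a polynomial of degree at most two in jointly Gaussian variables and $q\ge2$, then $|f|_q\le(q-1)|f|_2$.

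\begin{corollaryagain}
In the setting of Theorem \ref{thm:Main},
\begin{align*}
\big(E[L(S)^2]\big)^{1/2}\le\prod_{j=1}^k(1+6k\epsilon_j)-1\le(1+6k)^k\epsilon.
\end{align*}
\end{corollaryagain}

\begin{proof}
Keep the notation of the previous proof. For polynomials $f_i$ of degree at most two in the data, Minkowski's inequality and hypercontractivity give
\begin{align*}
\Big|\sum_if_i^2\Big|_{q/2}\le\sum_i|f_i|_q^2\le(q-1)^2E\Big(\sum_if_i^2\Big).
\end{align*}
Apply this with $q=2k$, first to the entries of $T_j-\Sigma_j$ and then to $t-1$. Together with \eqref{eqn:Moment}, it shows that $|\delta_j|_{2k}\le(2k-1)\sqrt8\,\epsilon_j\le6k\epsilon_j$. By \eqref{eqn:Deterministic} and H\"older's inequality,
\begin{align*}
|L(S)|_2\le\sum_{J\ne\emptyset}\,\prod_{j\in J}|\delta_j|_{2k}\le\sum_{J\ne\emptyset}\,\prod_{j\in J}6k\epsilon_j=\prod_{j=1}^k(1+6k\epsilon_j)-1.
\end{align*}
The second inequality of the corollary follows from $\prod_{j\in J}\epsilon_j\le\epsilon$, as before.
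\end{proof}

\end{document}
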